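\documentclass[a4paper,fleqn,12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\pr}{\textbf{Proof.}\ }
\newcommand{\qed}{\hfill$\square$\medskip}
\begin{document}

\title{On the periods of elliptic solutions of nonlinear ordinary differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Autonomous algebraic ordinary differential equations over a number field are studied, with no restriction on the number of their Laurent series. It is proved that the period lattice of an elliptic solution with a given Fuchsian Laurent series belongs to a computable finite set, whatever the order of the solution. This gives an algorithm that decides whether the meromorphic solution with such a series is elliptic. Every elliptic solution of a polynomial Cauchy problem with integer coefficients and data is shown to have two independent periods of modulus less than $59$.
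\end{abstract}

\section{Introduction}

Several methods study elliptic solutions of an autonomous equation through the Laurent series that satisfy it. Among them are the subequation method of Musette and Conte \cite{MC}, the residue test of Hone \cite{Hone} and the algorithm of Demina and Kudryashov \cite{DK}. The last one starts from a choice of the order $M$ of the solution, that is, of its number of poles in a parallelogram of periods. If there are only finitely many Laurent series with a pole (the finiteness property of Eremenko \cite{Er}), then $M$ is bounded and the algorithm finds all elliptic solutions.

This bound is lost as soon as a series contains an arbitrary coefficient. One may try $M=2,3,\ldots$, but failure at every order tried proves nothing, even for one series whose arbitrary coefficients have been given numerical values. Particular classes of equations have been treated by using their special structure \cite{Dem}, notably the higher order Briot--Bouquet equations \cite{ELN,ENZ,Mar}. We know of no general rule that tells when to stop.

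The aim of this article is to obtain such a rule by bounding the periods instead of the order. For an equation of any order and degree over a number field, we show that a Fuchsian Laurent series leaves only finitely many possible period lattices, and that these can be listed (Theorem 1). Neither the finiteness property, nor a dominant term, nor a first integral is required. The nonlinear algebraic systems of \cite{DK} are then replaced by linear ones, and the search terminates for every meromorphic and every multivalued solution (Theorem 2). For integer data the bound on the periods is an absolute constant (Theorem 3). We illustrate the results with the third order equation
\begin{equation}\label{ex}
w_{zzz}+2ww_{zz}+2w_z^2-3(w_z+w^2-h)^2+g=0,
\end{equation}
which has infinitely many Laurent series and, as $h$ and $g$ vary, elliptic solutions of arbitrarily high order.

The idea of combining $p$-adic and complex radii of convergence comes from the algebraicity criteria of D.~and G.~Chudnovsky \cite{CC} and Bost \cite{Bost}. Graftieaux \cite{Gr} used it to bound isogenies between given abelian varieties. In our problem no curve or algebraic group is given in advance. Results in the direction opposite to Theorem 3, deriving integrality of the derivatives of particular Weierstrass functions from that of the invariants, can be found in \cite{BB,Ko}.

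In section 2 we prove the general bounds and describe the algorithm. Section 3 deals with integer data and with equation \eqref{ex}.

\section{Method applied}

Let $K\subset\mathbb C$ be a number field of degree $d$. Consider an equation
\begin{equation}\label{E}
E(w,w_z,\ldots,w^{(n)})=0,
\end{equation}
where $E$ is a polynomial over $K$, and a nonconstant formal solution $\varphi=\sum c_jz^j\in K((z))$. All arbitrary coefficients have thus received values in $K$, and we suppose that the $c_j$ can be computed one after another. Put $\theta=z\,d/dz$. We assume that the linearization of \eqref{E} at $\varphi$ is not zero and write it as
\[
\sum_{i=0}^n\frac{\partial E}{\partial w^{(i)}}[\varphi]\,\frac{d^i}{dz^i}=z^{\mu}\bigl(I(\theta)+O(z)\bigr),\qquad I\neq0 .
\]
Here $O(z)$ is a polynomial in $\theta$ with coefficients in $zK[[z]]$. We call $\varphi$ \textit{Fuchsian} if $\deg I=n$. For a pole this means that the Painlev\'e test gives the full number $n$ of Fuchs indices. The Taylor series of a solution at a point where $\partial E/\partial w^{(n)}\neq0$ is also Fuchsian.

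Elliptic functions are supposed nonconstant. The \textit{lattice} of such a function is the group $\Lambda$ of all its periods. We denote by $g_2$, $g_3$ the invariants of $\Lambda$, by $\wp$ its Weierstrass function, and put $\Delta=g_2^3-27g_3^2$. A finite place $v$ of $K$ above a prime $p$ is normalized by $|p|_v=1/p$.

Our first statement does not involve the equation. Its second part is a quantitative form of the known fact that there are no nonconstant $p$-adic entire curves in an elliptic curve \cite{Ch}.

\medskip
\textbf{\textit{Proposition 1.}} \textit{Let $\varphi\in K((z))$ be the expansion at $z=0$ of an elliptic function $w$ with lattice $\Lambda$.}

\textit{(i) The invariants $g_2$, $g_3$ lie in $K$. For each embedding $\sigma:K\to\mathbb C$, the series $\varphi^\sigma=\sum\sigma(c_j)z^j$ is the expansion of an elliptic function whose lattice has invariants $\sigma g_2$, $\sigma g_3$.}

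\textit{(ii) If $\varphi$ converges for $0<|z|_v<\rho$ at a finite place $v$, then}
\begin{equation}\label{padic}
|12g_2|_v\le\rho^{-4},\qquad |432g_3|_v\le\rho^{-6},\qquad |256\Delta|_v\le\rho^{-12}.
\end{equation}

\pr The field $\mathbb C(w,w_z,w_{zz},\ldots)$ has finite index in $\mathbb C(\wp,\wp_z)$. If this index exceeded one, $w$ and all its derivatives would take equal finite values at two points that are distinct modulo $\Lambda$. The difference of these points would be a period, which is impossible. Hence there are rational functions $R$, $S$ such that
\begin{equation}\label{RS}
\varphi=R(\wp,\wp_z),\qquad \wp=S(\varphi,\varphi_z,\ldots).
\end{equation}

Apply an automorphism $\sigma$ of $\mathbb C$ to the coefficients in \eqref{RS}. The Laurent coefficients of $\wp$ are polynomials in $g_2$, $g_3$ over $\mathbb Q$, so $\wp$ goes to $\wp(z;\sigma g_2,\sigma g_3)$. The two identities show that $\varphi^\sigma$ is elliptic and has exactly the periods of this function. If $\sigma$ fixes $K$, then $\varphi^\sigma=\varphi$, and so $\sigma$ fixes $g_2$, $g_3$. Thus $g_2,g_3\in K$. Every embedding of $K$ extends to an automorphism of $\mathbb C$, and (i) follows.

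Write the second identity as $\wp\,S_2[\varphi]=S_1[\varphi]$ with polynomials $S_1$, $S_2$ and $S_2[\varphi]\ne0$. It is a linear system over $K$ for the coefficients of $S_1$, $S_2$, so these may be taken in $K$. Therefore $\wp$ is a quotient of two Laurent series converging for $0<|z|_v<\rho$.

Extend $v$ to the field generated by the roots $e_1,e_2,e_3$ of $4x^3-g_2x-g_3$, and fix $0<r<\rho$. The Gauss norm $|\sum a_jz^j|_r=\max|a_j|_vr^j$ is multiplicative and ultrametric, and it extends to quotients of convergent series. It satisfies $|f_z|_r\le|f|_r/r$ for series, and hence for their quotients. Number the roots so that the positive numbers $x_i=|\wp-e_i|_r$ satisfy $x_1\le x_2\le x_3$. Then
\[
|4|_v\,x_1x_2x_3=|\wp_z|_r^2=|(\wp-e_1)_z|_r^2\le x_1^2r^{-2}.
\]
Consequently $|4|_vx_3\le r^{-2}$, and $|4(e_i-e_j)|_v\le r^{-2}$ for all $i,j$. With $a=4(e_1-e_2)$ and $b=4(e_1-e_3)$ we have
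\[
\begin{gathered}
12g_2=a^2-ab+b^2,\qquad 432g_3=(a+b)(b-2a)(a-2b),\\
256\Delta=a^2b^2(a-b)^2 .
\end{gathered}
\]
Letting $r\to\rho$ gives \eqref{padic}. \qed

The order of $w$ does not appear in \eqref{padic}. It remains to estimate the radii from the equation.

We use the standard reduction \cite{Mal}. Let $\varphi_N=\sum_{j\le N}c_jz^j$. For large $N$ the substitution $w=\varphi_N+z^Nu$ turns \eqref{E} into
\begin{equation}\label{NF}
L(\theta)u=zF(z,u,\theta u,\ldots,\theta^nu),\qquad u=\sum_{j\ge1}u_jz^j,
\end{equation}
where $F$ is a polynomial over $K$ and $L(\theta)=I(\theta+N)$.

Indeed, write $E$ as a polynomial in $w,\theta w,\ldots,\theta^nw$ over $K[z^{-1}]$. Its partial derivatives at $\varphi$ and at $\varphi_N$ are $O(z^{-s})$, with $s$ independent of $N\ge0$. For $N>\mu+s$, Taylor's formula gives
\[
E[\varphi_N+z^Nu]=E[\varphi_N]+z^{N+\mu}\bigl(L(\theta)u+zF_1\bigr),
\]
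where $F_1$ is a polynomial in $z,u,\ldots,\theta^nu$. Since $\varphi$ is a solution, $E[\varphi_N]=O(z^{N+\mu+1})$, and \eqref{NF} follows.

We take $N$ so large that $\varphi_N$ is nonconstant and $L(j)\neq0$ for all integers $j\geq1$. Then \eqref{NF} determines the $u_j$ uniquely. Multiplying \eqref{NF} by an integer, we make the coefficients of $L$ algebraic integers.

Let $L_0\in\mathbb Z[\theta]$ be $\theta$ times the product of the $d$ conjugates of $L$. Denote by $\nu$ its degree and by $A$ the sum of the moduli of its coefficients, and put
\[
D=\frac{\nu(\nu+1)}2,\qquad \varepsilon_p=\frac{3\nu A^{1/D}}{p^{1/D}-1}.
\]
Let $B_v$ be the maximum of $1$ and of the $v$-adic absolute values of the coefficients of $F$.

If $\varphi$ is Fuchsian, then for each embedding $\sigma$ we can compute $\gamma_\sigma>0$ such that $|\sigma L(j)|\ge\gamma_\sigma j^n$ for all $j\ge1$. We put $r_\sigma=\gamma_\sigma/(\gamma_\sigma+F_\sigma)$, where $F_\sigma$ is the sum of the moduli of the coefficients of $\sigma F$.

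Convergence of $u$ at each finite place is a theorem of Sibuya and Sperber \cite{SS}. We need radii that tend to $1$ effectively as $p$ grows, and we obtain them by a count of small divisors in the manner of Siegel \cite{Si}.

\medskip
\textbf{\textit{Proposition 2.}} \textit{(i) At every finite place, $|u_j|_v\le(B_vp^{\varepsilon_p})^j$.}

\textit{(ii) If $\varphi$ is Fuchsian, then $\sum_{j\ge1}j^n|\sigma u_j|\,r_\sigma^j\le1$ for every $\sigma$.}

\medskip
\pr (i) Iterating the recursion \eqref{NF}, we write $u_j$ as a sum over rooted trees whose vertices are labelled by positive integers. The root has label $j$, and the label of each vertex exceeds the sum of the labels of its children. Such a tree has at most $j$ vertices. Its term is an integer times a product over the vertices, in which a vertex with label $i$ contributes a coefficient of $F$ divided by $L(i)$. Since $|L(i)|_v\ge|L_0(i)|_v$, it suffices to prove that
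\begin{equation}\label{tree}
\sum_{\text{vertices}}\operatorname{ord}_pL_0(\text{label})\le\varepsilon_pj .
\end{equation}

Fix $m\ge1$ and put $G=(p^m/A)^{1/D}$. Call an integer $i\geq1$ \textit{bad} if $p^m$ divides $L_0(i)$. We claim that at most $3\nu j/G$ vertices have bad labels. Summation over $m$ then gives \eqref{tree}. The claim is obvious for $G\le1$, so let $G>1$.

A bad $i$ satisfies $p^m\le|L_0(i)|\le Ai^\nu$, and so $i\ge G$. Suppose that $i_0<\dots<i_\nu$ are bad. By Lagrange's interpolation formula, $p^m$ divides the product of the leading coefficient of $L_0$ and $\prod_{k<l}(i_l-i_k)$. Hence $p^m\le A(i_\nu-i_0)^D$, that is, $i_\nu-i_0\ge G$.

We may assume $j\ge G$. The vertices with labels at least $G$ form a subtree $T$, which contains all bad vertices. The labels of its leaves have sum at most $j$. So $T$ has at most $j/G$ leaves, and fewer branching vertices than leaves. Divide $T$ into maximal descending chains in which every vertex but the last has exactly one child in $T$. Each chain ends at a leaf or a branching vertex, so there are at most $2j/G$ chains. A chain whose first and last labels differ by $\delta$ contains at most $\nu(1+\delta/G)$ bad labels.

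Define the excess of a vertex of $T$ as its label minus the labels of its children in $T$. The excesses are positive and add up to $j$. The number $\delta$ of a chain is the sum of the excesses of its vertices other than the last. Thus $\sum\delta\le j$, and the number of bad vertices is at most $\nu(2j/G+j/G)$, as claimed.

(ii) Let $U_J$ be the sum of the first $J$ terms, with $U_0=0$. If $U_{J-1}\le1$, then majorizing \eqref{NF} term by term and using $r_\sigma\le1$ gives $U_J\le r_\sigma F_\sigma/\gamma_\sigma\le1$. \qed

For a Fuchsian series with a pole, put $\ell_\sigma=r_\sigma$. If instead $\varphi=c_0+c_kz^k+\ldots$ with $c_k\ne0$, $1\le k\le N$, put
\[
\ell_\sigma=\min\Bigl\{r_\sigma,\ |\sigma c_k|\Big/\Bigl(r_\sigma^{-1}+\sum_{k<i\le N}|\sigma c_i|\Bigr)\Bigr\}.
\]

\textbf{Theorem 1.} \textit{Suppose that the solution $\varphi$ of \eqref{E} is the expansion of an elliptic function of any order. Then the invariants of its lattice lie in $K$ and have the following properties.}

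\textit{(a) At every finite place,}
\[
|12g_2|_v\le(B_vp^{\varepsilon_p})^4,\qquad |432g_3|_v\le(B_vp^{\varepsilon_p})^6 .
\]
\textit{There is a computable positive integer $q$ such that $qg_2$ and $qg_3$ are algebraic integers.}

\textit{(b) If $\varphi$ is Fuchsian, then for every embedding $\sigma$,}
\[
|\sigma g_2|\le800\,\ell_\sigma^{-4},\qquad|\sigma g_3|\le1512\,\ell_\sigma^{-6}.
\]
\textit{In this case the lattice belongs to a finite set, computable from $E$ and an initial segment of $\varphi$.}

\medskip
\pr The inequalities in (a) follow from Propositions 1 and 2(i). The numbers $\varepsilon_p$ decrease to zero. Hence for all $p$ beyond a computable bound we have $p\ge5$, $B_v=1$ and $6\varepsilon_p<1/d$. A value of $|\cdot|_v$ on $K$ that exceeds $1$ is at least $p^{1/d}$, so $g_2$ and $g_3$ are integral at these places. At the finitely many other places the inequalities bound the denominators. This gives $q$.

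To prove (b), note that $\varphi^\sigma$ is elliptic by Proposition 1(i). If it has a pole at $0$, then by Proposition 2(ii) it has no pole in $0<|z|<\ell_\sigma$. Otherwise the same proposition gives
\[
|\varphi^\sigma(z)-\sigma c_0-\sigma c_k\,z^k|<|\sigma c_k\,z^k|,\qquad 0<|z|<\ell_\sigma,
\]
so that $\varphi^\sigma(z)\neq\varphi^\sigma(0)$ there. In both cases all nonzero periods have modulus at least $\ell=\ell_\sigma$.

The discs of radius $\ell/2$ centred at the periods are disjoint. Hence there are at most $(2t/\ell+1)^2-1$ nonzero periods of modulus at most $t$. Partial summation yields
\[
\sum_{\omega\ne0}|\omega|^{-k}\le k\Bigl(\frac4{k-2}+\frac4{k-1}\Bigr)\ell^{-k},\qquad k=4,6 .
\]
Since $\sigma g_2=60\sum\omega^{-4}$ and $\sigma g_3=140\sum\omega^{-6}$, the bounds in (b) follow. Finally, the algebraic integers of $K$ with bounded conjugates form a finite computable set, and the invariants determine the lattice. \qed

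Let $\varphi$ be Fuchsian. Our algorithm for deciding whether it represents an elliptic solution consists of the following steps.

\textit{Step 1.} Compute the reduction \eqref{NF} and the finite list of lattices given by Theorem 1.

\textit{Step 2.} For $M=2,3,\ldots$ and each lattice of the list, look for linear combinations $P$, $Q$ of $1,\wp,\wp_z,\ldots,\wp^{(M-1)}$ over $K$, not both zero, such that
\begin{equation}\label{lin}
P-Q\varphi=O(z^{M+1}).
\end{equation}
This is a finite linear system. In a nonzero solution $Q\ne0$, because otherwise $P$ would have no poles and would vanish at $0$.

\textit{Step 3.} Whenever \eqref{lin} has a nonzero solution, take one. Check whether $w=P/Q$ satisfies \eqref{E} identically and whether its expansion agrees with $\varphi$ through the term $z^N$. If so, output $w$ and stop.

\textit{Step 4.} In parallel with steps 2 and 3, continue $\varphi$ analytically from a point near $0$. For each $\Lambda$ of the list use polygonal paths with vertices in $\mathbb Q(i)+\Lambda$ that avoid the poles of the solution and the zeros of $\partial E/\partial w^{(n)}$. Strike out $\Lambda$ when two paths, ending at $a+\omega$ and $a+\omega'$ with $a\in\mathbb Q(i)$ and $\omega,\omega'\in\Lambda$, give different values of $w$.

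\textit{Step 5.} If no lattice remains, report that $\varphi$ is not elliptic and stop.

\medskip
\textbf{Theorem 2.} \textit{Any answer given by this algorithm is correct. The algorithm stops if $\varphi$ extends to a meromorphic function in $\mathbb C$, and also if its meromorphic continuation is multivalued. In particular, if all solutions of \eqref{E} are meromorphic, it decides for every Fuchsian series over $K$ whether that series is elliptic.}

\medskip
\pr We first check that step 4 is effective. Since $\deg I=n$, the series $\partial E/\partial w^{(n)}[\varphi]$ is not zero. By Proposition 2(ii) we can find a point of $\mathbb Q(i)$ near $0$ at which it does not vanish, and compute $w,\ldots,w^{(n)}$ there to any accuracy. Differentiating \eqref{E} expresses $w^{(n+1)}$ as a rational function with denominator $\partial E/\partial w^{(n)}$. The periods are computable from $g_2$, $g_3$.

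Along a path of the kind used in step 4, the trajectory is a compact subset of the domain of this rational system. Finitely many Taylor steps with Cauchy's error bounds therefore certify the path and give the final value to any accuracy (see \cite{GZB}). Running all paths and accuracies in turn, we eventually detect every pair of different values.

A function output at step 3 has the expansion $\varphi$, because \eqref{NF} has only one solution. If $\varphi$ is elliptic, its lattice is in the list by Theorem 1 and is never struck out. So both kinds of answer are correct.

Suppose that $\varphi$ represents an elliptic function $w$ with lattice $\Lambda$ and order $M$. By the Riemann--Roch theorem there is $Q\neq0$ such that $Q$ and $P=Qw$ have poles only on $\Lambda$, of order at most $M+1$. Such functions are linear combinations of $1,\wp,\ldots,\wp^{(M-1)}$. Thus \eqref{lin} has a nonzero solution over $\mathbb C$, and hence over $K$. For any solution of \eqref{lin}, the function $P-Qw$ has at most $M$ poles modulo $\Lambda$ and a zero of order greater than $M$. It vanishes identically, and step 3 stops the algorithm.

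Suppose that $\varphi$ extends to a meromorphic function $w$ that is not elliptic. Each lattice of the list contains some $\omega$ that is not a period, so $w(a+\omega)\ne w(a)$ for $a$ in a dense open set. The points to be avoided form a discrete set. Hence every lattice is struck out at step 4.

Suppose finally that the continuation is multivalued. Then two paths with a common end give different germs. After a small deformation they are of the kind used in step 4 and give different values at a point of $\mathbb Q(i)$. Again every lattice is struck out. \qed

\section{Elliptic solutions of equations with integer coefficients}

For integer data the bound on the periods depends neither on the equation nor on the initial values.

\medskip
\textbf{Theorem 3.} \textit{Let $w$ be an elliptic solution of}
\begin{equation}\label{int}
w^{(n)}=P(w,w_z,\ldots,w^{(n-1)}),
\end{equation}
\textit{where $P$ is a polynomial with integer coefficients. Suppose that $w,\ldots,w^{(n-1)}$ take integer values at some point. Then}
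\[
8640\,g_2\in\mathbb Z,\qquad 2^{10}\cdot3^6\cdot5\cdot7\;g_3\in\mathbb Z .
\]
\textit{The lattice of $w$ has a basis with $|\omega_1|\le|\omega_2|<59$, and its parallelogram has area less than $1840$. The same holds for every elliptic function all of whose derivatives, including the function itself, are integers at some point.}

\medskip
\pr Take the point to be $z=0$. Differentiating \eqref{int} shows that all $w^{(j)}(0)$ are integers, and we use only this. Since $\operatorname{ord}_pj!\le j/(p-1)$, the Taylor series converges for $|z|_p<p^{-1/(p-1)}$. By Proposition 1 the invariants are rational, and
\[
\begin{gathered}
\operatorname{ord}_p(12g_2)\ge-\frac4{p-1},\qquad\operatorname{ord}_p(432g_3)\ge-\frac6{p-1},\\
\operatorname{ord}_p(256\Delta)\ge-\frac{12}{p-1}.
\end{gathered}
\]
These orders are integers or $+\infty$. So the denominator of $12g_2$ divides $2^4\cdot3^2\cdot5$, and that of $432g_3$ divides $2^6\cdot3^3\cdot5\cdot7$. This is the first assertion.

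In particular $\Delta$ is integral at all $p\ge11$. The third inequality at $p=2,3,5,7$ shows that $N_0\Delta$ is a nonzero integer, where $N_0=2^{20}\cdot3^6\cdot5^3\cdot7^2$. Hence $|\Delta|^{-1/12}\le N_0^{1/12}<11.38$.

Choose a basis with $\tau=\omega_2/\omega_1$ in the standard fundamental domain, and let $y=\operatorname{Im}\tau$. Then $y\ge\sqrt3/2$ and $1\le|\tau|\le2y/\sqrt3$. We have
\[
\Delta=\Bigl(\frac{2\pi}{\omega_1}\Bigr)^{12}\xi\prod_{m\ge1}(1-\xi^m)^{24},\qquad \xi=e^{2\pi i\tau},\quad|\xi|<0.0044 .
\]
Since $\prod(1+|\xi|^m)^2<1.009$, it follows that $|\omega_1|<72.2\,e^{-\pi y/6}$. Using $ye^{-cy}\le1/(ce)$, we obtain
\[
|\omega_2|<72.2\cdot\frac2{\sqrt3}\cdot\frac6{\pi e}<59,\qquad y|\omega_1|^2<72.2^2\cdot\frac3{\pi e}<1840 .
\]
The quantity $y|\omega_1|^2$ is the area. \qed

Integrality cannot be replaced by a bound on the moduli of the data. The solution of $w_{zz}=6w^2$ with $w(0)=m^{-2}$, $w_z(0)=0$ has $g_2=0$, $g_3=4m^{-6}$, and its periods grow like $m$.

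Let us turn to equation \eqref{ex}, which belongs to Chazy's class XI. In terms of $X=(w_z+w^2-h)/2$ it reads $X_{zz}=6X^2-g/2$. Therefore
\begin{equation}\label{Lame}
X_z^2=4X^3-gX-\kappa,\qquad w=\frac{Y_z}Y,\qquad Y_{zz}=(2X+h)Y,
\end{equation}
with a constant $\kappa$. Either $X$ is constant, or $X=\wp(z-z_0;g,\kappa)$, possibly degenerate. In the second case $Y$ solves the Lam\'e equation of index one. Its exponents at the poles of $X$ are $-1$ and $2$, and no logarithms occur because $\wp$ is even. So all solutions of \eqref{ex} are meromorphic.

A zero of $Y$ at a regular point of $X$ gives the Fuchsian series
\begin{equation}\label{ser}
w=\frac1z+az+bz^2+\ldots,\qquad X(0)=\frac{3a-h}2,\quad X_z(0)=2b,
\end{equation}
in which $a$ and $b$ are arbitrary. Thus the bound of \cite{DK} on the order is not available.

In fact no bound valid for all $h$, $g$ exists. By \cite{Da}, for all large $k$ there are Lam\'e equations of index one whose projective monodromy group, in the algebraic form, is dihedral of order $2k$. On the torus the projective monodromy group is then finite, of order at least $k$. For a generic $Y$ the function $w$ is elliptic, and its lattice has index at least $k$ in that of $X$. As $w$ has a pole at each pole of $X$, its order is at least $k$.

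Nevertheless, Theorem 2 decides for all algebraic $h,g,a,b$ whether \eqref{ser} is elliptic. For integer data, Theorem 3 also supplies an explicit bound on the order.

\medskip
\textbf{Corollary.} \textit{Let $h$, $g$, $w(0)$, $w_z(0)$, $w_{zz}(0)$ be integers, and let $\kappa$ be the corresponding constant in \eqref{Lame}. If the solution $w$ of \eqref{ex} is elliptic, then its order satisfies}
\[
M<4250\,H,\qquad H=\max\bigl(|g/20|^{1/2},\,|\kappa/28|^{1/3}\bigr).
\]

\pr A Riccati equation with constant coefficients has no elliptic solutions, so $X$ is nonconstant and therefore elliptic. Let $m$ be the index of the lattice of $w$ in that of $X$. All poles of $w$ are simple. In a parallelogram, $m$ of them are poles of $X$ and have residue $-1$ or $2$, and the others have residue $1$. The residues add up to zero, so $M\le2m$.

The coefficients of $\wp(z;g,\kappa)=z^{-2}+\sum_{j\ge2} b_jz^{2j-2}$ satisfy
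\[
b_2=\frac g{20},\quad b_3=\frac\kappa{28},\quad b_j=\frac3{(2j+1)(j-3)}\sum_{i=2}^{j-2}b_ib_{j-i}\quad(j\geq4).
\]
By induction $|b_j|\le H^j$. Hence the nonzero periods of $X$ have modulus at least $H^{-1/2}$, and its parallelogram has area at least $\sqrt3/(2H)$. Theorem 3 gives $m<3680H/\sqrt3<2125H$. \qed

For this particular equation the theory of torsion points on elliptic curves gives better bounds. The corollary shows how the general theorem, combined with an estimate for the density of poles, bounds the order.

\section{Conclusion}

We have shown that the periods of an elliptic solution are controlled by the arithmetic of the equation and of one local expansion, independently of the number of poles. This extends the Laurent series approach of \cite{DK} to Fuchsian series with any number of arbitrary coefficients, and gives it a stopping rule for all meromorphic and all multivalued solutions.

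Three limitations remain. The coefficients must be algebraic, and the method tests given values of the arbitrary coefficients rather than finding all values that lead to elliptic solutions. For a series that is not Fuchsian we bound only the denominators of $g_2$, $g_3$. Finally, we have no general a priori bound on the order, and the algorithm may fail to stop for a single-valued solution with essential singularities or a natural boundary.

\end{document}
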